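\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\Del}{{\Delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
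\newcommand{\Lam}{{\Lambda}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Limit theorems for random towers: a short proof]
{A short proof of the limit theorems for random Young towers with exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hafouta's Berry--Esseen theorem, local central limit
theorems and large and moderate deviations principles for random Young towers with
exponential tails, and of the complex Ruelle--Perron--Frobenius theorem behind them.
It rests on a Doeblin decomposition for one explicit set of densities and on the
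contraction principle. No mixing estimate is imported, and no Lasota--Yorke
inequality, projective metric or implicit function theorem is used. The independence
and ``lower randomness'' hypotheses turn out to be unnecessary. The aperiodicity
hypothesis has to be understood uniformly in the environment, and we show by an
example that the results are false otherwise.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}
For a single expanding or hyperbolic map, refinements of the central limit theorem
(CLT) usually come from perturbing a transfer operator which has a spectral gap, see
\cite{HH}. Young's towers \cite{Y1,Y2} make such results available for many
non-uniformly hyperbolic maps, see \cite{GO,MN}.

In a random dynamical system the powers of one operator are replaced by compositions
of different ones, and classical perturbation theory no longer applies. Two
substitutes were developed for random expanding maps. Hafouta and Kifer \cite{HK} used
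Rugh's complex cones \cite{Rug}, while Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman
and Vaienti \cite{DFGTV} used multiplicative ergodic theory and the implicit function
theorem. Later, Dolgopyat and Hafouta \cite[Appendix D]{DH} proved a general
sequential perturbation theorem, also by the implicit function theorem. It avoids
complex cones, and takes as its input exponential convergence in norm for the
unperturbed operators.

Random towers were introduced in \cite{BBM}. Their rates of mixing have been obtained
by coupling \cite{BBM,BBR,ABR} and by real cones \cite{ABRV}. For towers with
exponential tails, Hafouta \cite{H} proved a complex Ruelle--Perron--Frobenius (RPF)
theorem and deduced a Berry--Esseen theorem, local CLTs and deviations principles. His
proof starts from the mixing estimate of \cite{ABR}. It continues with a Lasota--Yorke
inequality, finite random partitions, real cones in the style of \cite{MD} and their
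complexifications, and ends with the theory of \cite{HK}. The shortest route that we
can assemble from the later literature still has three parts: a coupling proof of
mixing in $L^1$, a Lasota--Yorke inequality to upgrade it to convergence in norm, and
the perturbation theorem of \cite{DH}.

Here we prove the theorems of \cite{H} directly from the definition of a tower. Let
$\cG_\om$ be the set of probability densities which are log-Lipschitz on each floor and
lie below a fixed envelope growing exponentially with the height. We show that the
transfer operators satisfy
\begin{equation}\label{Key}
P_\om^N\cG_\om\subset\del\,\bbI_{\text{base}}+(1-\del)\,\cG_{\sig^N\om}
\end{equation}
with non-random $N$ and $\del>0$. The set $\cG_\om$ is bounded in the strong norm and
its differences fill a ball of mean zero functions. So \eqref{Key} gives exponential
convergence in norm at once. For small complex $z$, the twisted operator divided by its
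integral is then a contraction of a ball, and iterating it gives the RPF theorem. For
the limit theorems we cite only the ergodic theorem, Esseen's inequality, Selberg's
majorants and the G\"artner--Ellis theorem.

The closest precedent for \eqref{Key} is the coupling argument of Korepanov, Kosloff
and Melbourne \cite{KKM}, see also Zweim\"uller \cite{Z}. From \cite{KKM} we take the
log-Lipschitz densities, their recurrence to the base, and the subtraction of a
constant there. On a tower they bound densities by a constant. Such a bound does not
survive division by $1-\del$, and their proof proceeds through an infinite
decomposition and tail estimates for a coupling time, ending with an $L^1$ estimate.
Our observation is that if the envelope is the exponential weight of \cite{Y1}, then
climbing the tower pays for this division, and the argument closes in one step. The
weight acts like the Lyapunov function in Harris' theorem \cite{HM}. Following the
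attracting direction of a normalized cocycle into the complex domain is an old idea
\cite{Rue,Rug,HK}, which we carry out in an adapted norm. The passage from the RPF
theorem to the limit theorems is standard \cite{HH,HK,DFGTV}.

We do not need independence of the maps, the stopping time property, or the ``lower
randomness'' assumption of \cite{H}. One hypothesis of \cite{H} does need a
correction: the lower bounds in its aperiodicity assumption must be uniform in $\om$,
as they are in \cite{BBR,ABRV}. The uniformity we assume follows from the estimates
that \cite{H} takes as input (Remark \ref{RemAss}), and without it even the CLT fails
(Proposition \ref{Example}).

Section \ref{SecMain} contains the setting and the statements. Section \ref{SecApp},
which is not used later, discusses the underlying maps and gives the example. We prove
\eqref{Key} and the RPF theorem in Section \ref{SecOp}, and the limit theorems in
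Section \ref{SecLim}.

\section{Preliminaries and main results}\label{SecMain}

\subsection{Random Young towers}
Let $\sig$ be an invertible ergodic measure preserving transformation of a probability
space $(\Om,\cF,\bbP)$. (In \cite{H} it is a Bernoulli shift.) Consider maps
$f_\om:M_\om\to M_{\sig\om}$ and put $f_\om^n=f_{\sig^{n-1}\om}\circ\cdots\circ f_\om$.
Other compositions along the orbit of $\om$ are denoted in the same way. We are given
sets $\Del_{\om,0}\subset M_\om$ with probability measures $m_\om$, countable
partitions $\{\Lam_{\om,i}\}$ of $\Del_{\om,0}$, and return times
$R_\om:\Del_{\om,0}\to\bbN$. On $\Lam_{\om,i}$ the function $R_\om$ has a constant
value $R$, and $f_\om^R$ maps $\Lam_{\om,i}$ bijectively onto $\Del_{\sig^R\om,0}$.

The tower $\Del_\om$ is the union of the floors
\[
\Del_{\om,\ell}=\{(x,\ell):\,x\in\Del_{\sig^{-\ell}\om,0},\
R_{\sig^{-\ell}\om}(x)>\ell\},\qquad \ell\geq0,
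\]
and floor $0$ is called the base. We extend $m_\om$ to $\Del_\om$ by using
$m_{\sig^{-\ell}\om}$ on floor $\ell$. The tower map
$F_\om:\Del_\om\to\Del_{\sig\om}$ sends $(x,\ell)$ up to $(x,\ell+1)$ if
$R_{\sig^{-\ell}\om}(x)>\ell+1$, and to $(f_{\sig^{-\ell}\om}^{\ell+1}x,0)$ otherwise.
The \emph{atoms} are the sets $\Lam_{\sig^{-\ell}\om,i}\times\{\ell\}\subset\Del_\om$,
and a \emph{top atom} is one which is mapped onto the base. An $n$-cylinder is a
nonempty set obtained by prescribing the atoms visited at times $0,\dots,n-1$.

Let $s_\om(x,y)$ be the least $n$ for which $x$ and $y$ lie in different
$n$-cylinders, assumed finite for $x\neq y$. Fix $\be\in(0,1)$ and put
$d(x,y)=\be^{s_\om(x,y)}\leq1$. Then
\begin{equation}\label{Metric}
\begin{aligned}
d(x,y)&\leq d(F_\om x,F_\om y)&&\text{if $x,y$ are on one floor and both move up},\\
d(x,y)&\leq\be\, d(F_\om x,F_\om y)&&\text{if $x,y$ are in one top atom}.
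\end{aligned}
\end{equation}
The Jacobian $JF_\om$ with respect to $m_\om$ and $m_{\sig\om}$ equals $1$ outside the
top atoms. We assume that it is positive and that, for some constant $A$,
\begin{equation}\label{Dist}
\left|\frac{JF_\om(x)}{JF_\om(y)}-1\right|\leq A\,d(F_\om x,F_\om y)
\quad\text{if $x,y$ are in one top atom}.
\end{equation}
As in \cite{H}, all these data are jointly measurable in $\om$ and $x$. We discard a
$\sig$-invariant null set, so that almost sure bounds hold along entire orbits. The
letter $C$ and the $O(\cdot)$ notation refer to constants which do not depend on $\om$
or $n$.

\subsection{Limit theorems: main results}
\subsubsection{Main assumptions}
Put
\[
u_\om(n)=m_\om\{x\in\Del_{\om,0}:\,F_\om^nx\in\Del_{\sig^n\om,0}\}.
\]
The next two assumptions are in force everywhere except in Section \ref{SecEx}.

\begin{assumption}[Aperiodicity]\label{AssAp}
There are $t_1,\dots,t_{N_0}\in\bbN$ with greatest common divisor $1$ such that
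$\essinf_\om u_\om(t_i)>0$ for each $i$.
\end{assumption}

\begin{assumption}[Exponential tails]\label{AssExp}
There are $c_1,c_2>0$ such that almost surely $m_\om(R_\om\geq n)\leq c_1e^{-c_2n}$ for
all $n$.
\end{assumption}

\begin{remark}\label{RemAss}
Since $u_\om(t)\geq m_\om(R_\om=t)$, Assumption \ref{AssAp} follows from the usual
condition $\essinf_\om m_\om(R_\om=t_i)>0$ of \cite[(P5)]{BBR} and \cite[(P4)]{ABRV}.
In \cite[Assumption 2.2.1]{H} only $m_\om(R_\om=t_i)>0$ is written. However, the proof
there rests on two quoted estimates \cite[Theorems 2.1.1 and 4.1.3]{H}: the equivariant
densities are at least some $c_0>0$, and images of Lipschitz densities approach them in
$L^1$ at a non-random rate $d_n\to0$. Applied to the indicator of the base, these give
$u_\om(n)\geq c_0-d_n$, and hence Assumption \ref{AssAp}. So our theorems cover every
tower for which the input of \cite{H} is valid. Conversely, we prove both estimates
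below.
\end{remark}

\begin{theorem}[Equivariant densities]\label{ThmH}
There is a measurable family of functions $h_\om$ on $\Del_\om$ with
$C^{-1}\leq h_\om\leq C$ and $|h_\om(x)-h_\om(y)|\leq Cd(x,y)$ such that
$\mu_\om=h_\om\,dm_\om$ are probability measures and $(F_\om)_*\mu_\om=\mu_{\sig\om}$.
Any two such families agree for almost every $\om$.
\end{theorem}

Let $\varphi_\om:\Del_\om\to\bbR$ be jointly measurable, with $|\varphi_\om|\leq C_1$
and $|\varphi_\om(x)-\varphi_\om(y)|\leq C_1d(x,y)$. Throughout, $\ka_\om$ denotes
either $\mu_\om$ or $\bar m_\om=m_\om/m_\om(\Del_\om)$, and
\[
S_n=S_n^\om\varphi=\sum_{j=0}^{n-1}\varphi_{\sig^j\om}\circ F_\om^j,\qquad
\bar S_n=S_n-\ka_\om(S_n),\qquad V_n=\Var_{\ka_\om}(S_n).
\]

\begin{theorem}[The variance]\label{ThmVar}
There is a number $\Sig^2\geq0$ such that $V_n/n\to\Sig^2$ almost surely, and
\[
\esssup_\om\,\sup_n\big|\Var_{\mu_\om}(S_n)-\Var_{\bar m_\om}(S_n)\big|<\infty.
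\]
Let $\mu=\int\mu_\om\,d\bbP(\om)$. Then $\Sig^2=0$ if and only if there is
$w\in L^2(\mu)$ with
\begin{equation}\label{Cob}
\varphi_\om-\mu_\om(\varphi_\om)=w_{\sig\om}\circ F_\om-w_\om\qquad\mu\text{-a.e.}
\end{equation}
\end{theorem}

\subsubsection{A Berry--Esseen theorem and a local CLT}
Let $\cN$ be the standard normal distribution function. The next result contains the
CLT. Its hypothesis $\Sig^2>0$ is implicit in \cite[Theorem 2.2.7]{H}.

\begin{theorem}[A Berry--Esseen theorem]\label{ThmBE}
If $\Sig^2>0$, there is a finite random variable $c_\om$ such that almost surely, for
all $n\geq1$,
\[
\sup_{y\in\bbR}\left|\ka_\om\big(\bar S_n\leq y\sqrt{V_n}\big)-\cN(y)\right|
\leq c_\om n^{-1/2}.
\]
\end{theorem}

\begin{theorem}[Local CLT, aperiodic case]\label{ThmLLT1}
Suppose that almost surely
\begin{equation}\label{Far}
\lim_{n\to\infty}\sqrt n\,\sup_{t\in J}|\ka_\om(e^{itS_n})|=0
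\end{equation}
for every compact $J\subset\bbR\setminus\{0\}$. Then $\Sig^2>0$, and almost surely
\[
\lim_{n\to\infty}\sup_{y\in\bbR}\left|\sqrt{2\pi n}\,\Sig\,
\ka_\om\big(g(\bar S_n-y)\big)-e^{-\frac{y^2}{2n\Sig^2}}\int g(x)\,dx\right|=0
\]
whenever $g$ is continuous with compact support or is the indicator of a bounded
interval.
\end{theorem}

\begin{theorem}[Local CLT, lattice case]\label{ThmLLT2}
Let $\tau>0$. Suppose that almost surely all $S_n$ take values in $\tau\bbZ$ and
\eqref{Far} holds for every compact $J\subset[-\pi/\tau,\pi/\tau]\setminus\{0\}$. Then
the conclusion of Theorem \ref{ThmLLT1} holds with $\int g(x)\,dx$ replaced by
\[
\tau\sum_{k\in\bbZ}g\big(k\tau-\ka_\om(S_n)-y\big).
\]
\end{theorem}

This is \cite[Theorem 2.2.9]{H}, with the factor $\tau$ and the shift of the lattice by
the mean restored.

\subsubsection{Large and moderate deviations principles}
\begin{theorem}[Moderate deviations]\label{ThmMD}
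Let $\Sig^2>0$, $a_n/\sqrt n\to\infty$ and $a_n/n\to0$. Almost surely, for every Borel
set $\Gam\subset\bbR$,
\begin{align*}
-\inf_{x\in\Gam^o}\frac{x^2}{2\Sig^2}
&\leq\liminf_{n\to\infty}\frac n{a_n^2}\ln\ka_\om(\bar S_n/a_n\in\Gam)\\
&\leq\limsup_{n\to\infty}\frac n{a_n^2}\ln\ka_\om(\bar S_n/a_n\in\Gam)
\leq-\inf_{x\in\bar\Gam}\frac{x^2}{2\Sig^2}.
\end{align*}
\end{theorem}

With $r$ and $\la_\om$ from Theorem \ref{RPF}, define the centered average pressure and
its Legendre transform by
\[
\cP(t)=\int\big(\ln\la_\om(t)-t\mu_\om(\varphi_\om)\big)d\bbP(\om),\qquad
I(x)=\sup_{-r<t<r}\big(tx-\cP(t)\big).
\]

\begin{theorem}[Local large deviations]\label{ThmLD}
If $\Sig^2>0$, there is $x_0>0$ such that almost surely, for every Borel set
$\Gam\subset[-x_0,x_0]$,
\[
-\inf_{\Gam^o}I\leq\liminf_{n\to\infty}\frac1n\ln\ka_\om(\bar S_n/n\in\Gam)
\leq\limsup_{n\to\infty}\frac1n\ln\ka_\om(\bar S_n/n\in\Gam)\leq-\inf_{\bar\Gam}I.
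\]
Moreover, $\frac1n\ln\ka_\om(\bar S_n\geq nx)\to-I(x)$ for $0<x\leq x_0$.
\end{theorem}

\section{Applications and an example}\label{SecApp}

\subsection{Limit theorems for the underlying maps}
The projections $\pi_\om(x,\ell)=f^\ell_{\sig^{-\ell}\om}x$ satisfy
$\pi_{\sig\om}\circ F_\om=f_\om\circ\pi_\om$. Our theorems therefore apply to Birkhoff
sums along $f_\om^n$, with initial law $(\pi_\om)_*\ka_\om$, whenever the lifted
observables are uniformly bounded and Lipschitz. Their proofs use only the properties
\eqref{Metric} of the metric, so one may also use the separation time of \cite{Y2},
which counts returns rather than steps. For classes of expanding and hyperbolic maps
and their reduction to towers, see \cite[Section 3]{H} and \cite[Section 3]{ABRV}.

\subsection{Aperiodicity has to be uniform}\label{SecEx}
The ``lower randomness'' condition \cite[Assumption 2.2.3]{H} asks that for each
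$\gam>0$ a bounded number of atoms cover $\Del_\om$ up to a remainder of measure less
than $\gam$, where these atoms and the remainder have measures bounded below uniformly
in $\om$. It does not make up for non-uniform aperiodicity.

\begin{proposition}\label{Example}
There are a tower over a Bernoulli shift and an observable as above with the following
properties. The maps and return times are non-random, $R\leq3$, $m_\om(R=1)>0$ almost
surely, the lower randomness condition holds, and $\bar m_\om$ is equivariant.
Nevertheless, almost surely $V_n/n$ is unbounded and $\bar S_n/\sqrt{V_n}$ does not
converge to the normal law under $\bar m_\om$.
\end{proposition}

\begin{proof}
Take the one-sided full shift on the letters $(a,i)\in\{1,2,3\}\times\{1,2,\dots\}$,
let $R$ be the value of $a$ in the first letter, and let every $f_\om$ be the resulting
tower map. Given a measurable $p:\Om\to(0,\frac14]$, write $p_j=p(\sig^j\om)$. Define
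$m_\om$ by drawing letters in turn: when the previous values of $a$ add up to $j$, the
letters $(1,i),(2,i),(3,i)$ have probabilities
\[
2^{-i}p_j,\qquad 2^{-i}(1-p_j-p_{j+1}),\qquad 2^{-i}p_{j+1}.
\]
The Jacobians are constant on atoms. At time $j$ the three floors have masses $1$,
$1-p_{j-1}$ and $p_{j-1}$, and the mass arriving at the base is
$p_{j-1}+(1-p_{j-2}-p_{j-1})+p_{j-2}=1$. So $\bar m_\om=m_\om/2$ is equivariant. There
are at most $6q$ atoms with $i\leq q$ and measure at least $2^{-q}/q$, and the remainder
has measure between $2\cdot2^{-q}$ and $8\cdot2^{-q}$. This gives lower randomness.

Under $\bar m_\om$ the floors $\ell_j$ of $F_\om^jx$ form a Markov chain. At time $j$ it
jumps to $0$ with probability at least $p_j$ from every state. Hence functions of
$\ell_j$ and $\ell_{j'}$ bounded by $1$ have covariance at most
$2\prod_{j\leq s<j'}(1-p_s)$ in absolute value. Also, $\ell_j$ and $\ell_{j+1}$ have the
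same parity with probability $(p_{j-1}+p_j)/2$.

Let $L_k=2^{100^k}$, $k\geq1$, and let the $\om_j$ be independent, with
$\bbP(\om_j=L_k)$ proportional to $L_k^{-3/2}$. Their mean is finite, so almost surely
only finitely many of the intervals $[j,j+\om_j)$, $j\in\bbZ$, contain $0$. Select the
longest of these, the leftmost in case of a tie, and call it $[j,j+L)$. Put
\[
p(\om)=L^{-2},\qquad\varphi_\om(x,\ell)=(-1)^{j+\ell}.
\]

Let $j_k$ be the first $j\geq0$ with $\om_j\geq L_k$. By Borel--Cantelli, almost surely
$L_k\leq j_k\leq L_k^{1.6}$ for all large $k$, and so $n_k:=j_k+L_k<j_{k+1}$. For large
$k$ it follows that $p_j\geq L_{k-1}^{-2}=L_k^{-0.02}$ for $0\leq j<j_k$, and that
$[j_k,n_k)$ is the selected interval at each of its times. The first $j_k+1$ terms of
$S_{n_k}$ thus have a sum with variance $O(L_k^{1.62})=o(L_k^2)$. Outside an event of
probability at most $1/L_k$, the remaining $L_k-1$ terms all equal the first of them,
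which is a sign $\zeta_k$ with mean $O(L_k^{-2})$. Therefore
$\bar S_{n_k}/L_k-\zeta_k\to0$ in $L^2$. So $V_{n_k}\sim L_k^2$, which gives
$V_{n_k}/n_k\to\infty$, and $\bar S_{n_k}/\sqrt{V_{n_k}}$ converges in law to a fair
sign.
\end{proof}

\section{Random transfer operators}\label{SecOp}

\subsection{Weighted norm spaces}
The transfer operator of $F_\om$ is
\[
P_\om g(x)=\sum_{y:\,F_\om y=x}\frac{g(y)}{JF_\om(y)}.
\]
It satisfies $m_{\sig\om}(g'\,P_\om g)=m_\om(g\cdot g'\circ F_\om)$. Off the base it just
moves values up:
\begin{equation}\label{Up}
P_\om g(x,\ell)=g(x,\ell-1),\qquad\ell\geq1.
\end{equation}
Fix any $\ve\in(0,c_2)$ and let $v(x,\ell)=e^{\ve\ell}$. Let $\cB_\om$ be the Banach
space of functions $g:\Del_\om\to\bbC$ with finite norm
\[
\|g\|=\sup|g/v|+\sup_\ell e^{-\ve\ell}\Lip\big(g|_{\Del_{\om,\ell}}\big).
\]
By Assumption \ref{AssExp}, $1\leq m_\om(v)\leq C$, so $|m_\om(g)|\leq C\|g\|$. We write
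$\cB_\om^0=\{g\in\cB_\om:m_\om(g)=0\}$.

\subsection{A Doeblin decomposition}
Let $K=(A+1)/(1-\be)>1$, so that $A+\be K=K-1$. Let $\cG_\om$ be the set of functions $g$
on $\Del_\om$ such that
\[
m_\om(g)=1,\qquad 0\leq g\leq2e^Kv,\qquad
g(x)\leq e^{Kd(x,y)}g(y)\ \text{ for $x,y$ on one floor}.
\]
The last condition gives $g(x)-g(y)\leq Kd(x,y)g(x)$. So $\cG_\om$ is a closed subset of
$\cB_\om$ on which $\|g\|\leq2e^K(1+K)$. It contains the indicator $\chi_\om$ of the base
and the constant $1/m_\om(\Del_\om)$. Write $b(g)=m_\om(\chi_\om g)$. Since the base has
measure $1$, every $g\in\cG_\om$ satisfies
\begin{equation}\label{Base}
e^{-K}b(g)\leq g\leq e^Kb(g)\leq e^K\quad\text{on the base}.
\end{equation}

\begin{lemma}\label{Inv}
If $g\in\cG_\om$ then $P_\om g\in\cG_{\sig\om}$, and
\begin{equation}\label{Gain}
P_\om g(x)\leq e^{(K-1)d(x,y)}P_\om g(y)\quad\text{for $x,y$ in the base}.
\end{equation}
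\end{lemma}

\begin{proof}
Points $x,y$ of the base have one preimage $x',y'$ in each top atom. By \eqref{Metric}
and \eqref{Dist},
\[
\frac{g(x')}{JF_\om(x')}\leq e^{(\be K+A)d(x,y)}\frac{g(y')}{JF_\om(y')}.
\]
Summing gives \eqref{Gain}. As $P_\om g$ has integral $1$, it follows that
$P_\om g\leq e^K$ on the base. On the other floors the required inequalities are
inherited from $g$, by \eqref{Up} and \eqref{Metric}.
\end{proof}

\begin{proposition}\label{Doeblin}
There are $N\in\bbN$ and $\del\in(0,\frac12]$, independent of $\om$, such that
\[
\frac{P_\om^Ng-\del\chi_{\sig^N\om}}{1-\del}\in\cG_{\sig^N\om}
\qquad\text{for all }g\in\cG_\om.
\]
\end{proposition}

\begin{proof}
By \eqref{Base}, every $g\in\cG_\om$ dominates $e^{-K}b(g)\chi_\om$, and so
\begin{equation}\label{Renew}
b(P_\om^ng)\geq e^{-K}b(g)\,u_\om(n).
\end{equation}
Applied to $P_\om^k\chi_\om$, this gives
$u_\om(k+n)\geq e^{-K}u_\om(k)u_{\sig^k\om}(n)$. Thus the set of $n$ with
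$\eta_n:=\essinf_\om u_\om(n)>0$ is closed under addition. By Assumption \ref{AssAp} it
contains all large $n$. By Assumption \ref{AssExp} there is $L$ such that the integral
of $2e^Kv$ over the floors above $L$ is always at most $\frac12$. Choose $N>L$ with
\[
e^{-\ve N}\leq\tfrac12\quad\text{and}\quad\eta:=\min_{N-L\leq n\leq N}\eta_n>0,
\qquad\text{and put}\quad\del=\frac{\eta\,e^{-2K}}{K(2L+2)}.
\]
Let $g\in\cG_\om$ and $g_n=P_\om^ng$, which lies in $\cG_{\sig^n\om}$ by Lemma \ref{Inv}.
The function in the statement has integral $1$. We check the other conditions.

\emph{Positivity.} At least half of the mass of $g_L$ lies on the floors $0,\dots,L$,
and by \eqref{Up} its mass on floor $\ell\leq L$ is at most $b(g_{L-\ell})$. Hence
$b(g_j)\geq1/(2L+2)$ for some $j\leq L$. By \eqref{Base}, and \eqref{Renew} applied to
$g_j$,
\begin{equation}\label{Lower}
g_N\geq e^{-K}b(g_N)\geq e^{-2K}b(g_j)\,\eta\geq K\del\quad\text{on the base}.
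\end{equation}

\emph{Regularity.} Only the base needs attention. For $x,y$ in the base and $d=d(x,y)$,
we use \eqref{Gain}, the convexity of the exponential and \eqref{Lower} to get
\begin{align*}
g_N(x)-g_N(y)&\leq\big(e^{(K-1)d}-1\big)g_N(y)\\
&\leq\big(e^{Kd}-1\big)\big(1-\tfrac1K\big)g_N(y)
\leq\big(e^{Kd}-1\big)\big(g_N(y)-\del\big).
\end{align*}
That is, $g_N(x)-\del\leq e^{Kd}(g_N(y)-\del)$.

\emph{The envelope.} If $\ell\leq N$ then $g_N(x,\ell)=g_{N-\ell}(x,0)\leq e^K$ by
\eqref{Base}. If $\ell>N$ then
$g_N(x,\ell)=g(x,\ell-N)\leq2e^Ke^{\ve(\ell-N)}\leq e^Ke^{\ve\ell}$. So $g_N\leq e^Kv$,
and therefore $g_N/(1-\del)\leq2e^Kv$.
\end{proof}

\begin{corollary}\label{Gap}
With $\theta=(1-\del)^{1/N}$, we have $\|P_\om^ng\|\leq C\theta^n\|g\|$ for all
$g\in\cB_\om^0$ and $n\geq0$.
\end{corollary}

\begin{proof}
It suffices to treat real $g$ with $\|g\|=\frac12$. Then
$\frac12v\leq v+g\leq\frac32v$, and $(v+g)(x)\leq(1+d(x,y))(v+g)(y)$ on each floor.
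Hence $g/m_\om(v)$ is the difference of two elements of $\cG_\om$, namely
$(v+g)/m_\om(v)$ and $v/m_\om(v)$. The operator $P_\om$ maps such a difference to
another one, and by Proposition \ref{Doeblin} the operator $P_\om^N$ maps it to $1-\del$
times another one. The sets $\cG_\om$ are uniformly bounded, so the claim follows.
\end{proof}

Since $g-m_\om(g)\chi_\om\in\cB_\om^0$ for all $g\in\cB_\om$, it also follows that the
operators $P_\om:\cB_\om\to\cB_{\sig\om}$ are uniformly bounded.

\begin{proof}[Proof of Theorem \ref{ThmH}]
By Corollary \ref{Gap}, consecutive terms of the sequence
$P^n_{\sig^{-n}\om}\chi_{\sig^{-n}\om}\in\cG_\om$ differ by $O(\theta^n)$. Its limit
$h_\om\in\cG_\om$ is measurable and satisfies $P_\om h_\om=h_{\sig\om}$. We have
$\del\leq h_\om\leq e^K$ on the base by \eqref{Lower} and \eqref{Base}, and then
everywhere by \eqref{Up}. Since $h_\om\in\cG_\om$, the Lipschitz bound follows. If $h'$
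is another such family then
$\|h_\om-h'_\om\|=\|P^n_{\sig^{-n}\om}(h-h')_{\sig^{-n}\om}\|\leq C\theta^n$ for all $n$.
\end{proof}

\subsection{The RPF theorem}
For $z\in\bbC$ let $P_\om^zg=P_\om(e^{z\varphi_\om}g)$. The compositions of these
operators are $P_\om^{z,n}g=P_\om^n(e^{zS_n}g)$.

\begin{theorem}\label{RPF}
There are constants $r>0$ and $\vartheta\in(0,1)$ and, for $z\in U=\{|z|<r\}$, triplets
$\la_\om(z)\in\bbC$, $h_\om^{(z)}\in\cB_\om$, $\nu_\om^{(z)}\in\cB_\om^*$, measurable in
$\om$, with the following properties. Write
$\la_{\om,n}(z)=\prod_{j=0}^{n-1}\la_{\sig^j\om}(z)$.

(i) At $z=0$ the triplet is $(1,h_\om,m_\om)$. For $z\in U$ we have
$m_\om(h_\om^{(z)})=\nu_\om^{(z)}(h_\om^{(z)})=1$ and
\[
P_\om^zh_\om^{(z)}=\la_\om(z)h_{\sig\om}^{(z)},\qquad
(P_\om^z)^*\nu_{\sig\om}^{(z)}=\la_\om(z)\nu_\om^{(z)}.
\]
For real $t\in U$, both $h_\om^{(t)}$ and $\nu_\om^{(t)}$ are nonnegative and
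$\la_\om(t)\geq e^{-C_1|t|}$.

(ii) The triplet is analytic in $z$ and bounded in norm uniformly in $\om$ and $z$, and
$|\la_\om(z)-1|\leq\frac12$.

(iii) For all $g\in\cB_\om$, $z\in U$ and $n\geq1$,
\[
\left\|\frac{P_\om^{z,n}g}{\la_{\om,n}(z)}-\nu_\om^{(z)}(g)\,h_{\sig^n\om}^{(z)}\right\|
\leq C\vartheta^n\|g\|.
\]

(iv) If $g\in\cG_\om$ then $m_\om(e^{zS_n}g)=\la_{\om,n}(z)e^{\gam_n(z)}$, where $\gam_n$
is analytic on $U$ and $|\gam_n(z)|\leq C|z|$.
\end{theorem}

\begin{proof}
We write the index $j$ in place of $\sig^j\om$.

\emph{A contraction.} On $\cB_j^0$ define $|g|_j=\sup_{n\geq0}\theta^{-n}\|P_j^ng\|$. By
Corollary \ref{Gap},
\[
\|g\|\leq|g|_j\leq C\|g\|,\qquad|P_jg|_{j+1}\leq\theta|g|_j.
\]
Fix a constant $\rho\geq1$ so large that each of the sets
\[
\cD_j=\{g\in\cB_j:\ m_j(g)=1,\ |g-h_j|_j\leq\rho\}
\]
contains $\cG_j$. These sets are closed and uniformly bounded. Multiplication by
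$q=e^{z\varphi_j}-1$ has norm $O(|z|)$ on $\cB_j$ for $|z|\leq1$. So if $r$ is small,
then $|m_j(qg)|\leq\frac12$ for $z\in U$ and $g\in\cD_j$, and we can define
\[
\Phi_j(g)=\frac{P_j^zg}{m_j(e^{z\varphi_j}g)}=P_j\big(g+E_j(g)\big),\qquad
E_j(g)=\frac{qg-m_j(qg)\,g}{1+m_j(qg)}.
\]
The formula for $E_j$ shows that $E_j(g)\in\cB_j^0$ and that, for a constant $C_2$ and
all $g,g'\in\cD_j$,
\[
|E_j(g)|_j\leq C_2|z|,\qquad|E_j(g)-E_j(g')|_j\leq C_2|z|\,|g-g'|_j.
\]
Decrease $r$ so that $\vartheta:=\theta(1+C_2r)<1$. Since $P_jh_j=h_{j+1}$, we obtain
\[
|\Phi_j(g)-h_{j+1}|_{j+1}\leq\theta(\rho+C_2r)\leq\rho,\qquad
|\Phi_j(g)-\Phi_j(g')|_{j+1}\leq\vartheta|g-g'|_j.
\]
Thus $\Phi_j$ is a $\vartheta$-contraction from $\cD_j$ into $\cD_{j+1}$.

\emph{The eigenfunctions.} It follows that the limit
\[
h_j^{(z)}=\lim_{n\to\infty}\Phi_{j-1}\circ\cdots\circ\Phi_{j-n}(h_{j-n})\in\cD_j
\]
exists uniformly in $z\in U$. Like the approximating functions, it is analytic in $z$,
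measurable in $\om$, nonnegative for real $z$, and equal to $h_j$ at $z=0$. It satisfies
$\Phi_j(h_j^{(z)})=h_{j+1}^{(z)}$. With
\begin{equation}\label{Lambda}
\la_j(z)=m_j\big(e^{z\varphi_j}h_j^{(z)}\big),
\end{equation}
all the assertions in (i) and (ii) which do not involve $\nu$ follow.

\emph{Convergence.} Let $g=g_0\in\cD_0$ and $g_{j+1}=\Phi_j(g_j)$. Then $g_j-h_j^{(z)}$
has integral $0$ and norm at most $2\rho\vartheta^j$. Hence, with principal logarithms,
the $j$-th term of
\[
\gam_n(z):=\sum_{j=0}^{n-1}\Big(\ln m_j(e^{z\varphi_j}g_j)-\ln\la_j(z)\Big)
\]
is $O(|z|\vartheta^j)$. By the definition of $\Phi_j$,
\begin{equation}\label{Prod}
\frac{P_0^{z,n}g}{\la_{0,n}(z)}=e^{\gam_n(z)}g_n
=e^{\gam_\infty(z)}h_n^{(z)}+O(\vartheta^n)\quad\text{in }\cB_n.
\end{equation}
Integrating the first equality gives (iv). It also shows that the limit
\begin{equation}\label{Nu}
\nu_0^{(z)}(g):=\lim_{n\to\infty}\frac{m_0(e^{zS_n}g)}{\la_{0,n}(z)}
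\end{equation}
exists and equals $e^{\gam_\infty(z)}$ for $g\in\cD_0$. If $\|g\|\leq1$ and $c$ is a large
enough constant, then $g'=h_0+(g-m_0(g)h_0)/c$ lies in $\cD_0$, and
$g=cg'+(m_0(g)-c)h_0$. By linearity, the limit \eqref{Nu} exists for all $g\in\cB_0$,
uniformly for $z\in U$ and $\|g\|\leq1$, and \eqref{Prod} becomes (iii). The properties
of $\nu$ in (i) and (ii), and its measurability, are immediate from \eqref{Nu}.
\end{proof}

\begin{remark}
Theorem \ref{RPF} yields \cite[Theorem 4.3.1]{H}, which is stated for the isometrically
conjugate operators $g\mapsto P_\om^z(vg)/v$. Two details remain. Neither is used for
the limit theorems.

(a) The normalization in \cite{H} is $\nu_\om^{(z)}(h_\om)=1$ rather than
$m_\om(h_\om^{(z)})=1$. To obtain it, put $k_\om=\nu_\om^{(z)}(h_\om)=e^{O(|z|)}$ and use
the triplet $(\la_\om k_\om/k_{\sig\om},\,k_\om h_\om^{(z)},\,\nu_\om^{(z)}/k_\om)$. This
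does not change $\cP$.

(b) Take $r$ with $2C_1r<\ve$, and let $t\in U$ be real. Then $\nu_j=\nu_j^{(t)}$ is a
measure of full support on the completion of $\Del_j$, which is $\Del_j$ itself when
every itinerary is realized. To see this, let $D<\infty$ be the supremum of
$\lim_k\nu_j(v\bbI_{A_k})$ over all $j$ and all unions of atoms
$A_k\downarrow\emptyset$. By \eqref{Dist} and \eqref{Up},
\[
P_j(v\bbI_{A_k})\leq(1+A)\,m_j(v\bbI_{A_k})\,\chi_{j+1}+e^{-\ve}v\bbI_{A_k'},
\]
where $A_k'\downarrow\emptyset$ are again unions of atoms. So (i) gives
$D\leq e^{2C_1|t|-\ve}D$, that is, $D=0$. By (i) and (iii) we then have
$\nu_0(v\cdot\bbI_{A_k}\circ F_0^n)\leq C\nu_n(v\bbI_{A_k})\to0$ for such sets in
$\Del_n$. Hence the weights $\nu_0(v\bbI_Q)$ of the cylinders $Q$ are consistent, and
they define a measure by Kolmogorov's theorem. Divided by $v$, it represents $\nu_0$,
because $g/v$ is a uniform limit of functions constant on $n$-cylinders for each
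$g\in\cB_0$. The relation $\nu_1(P_0^tg)=\la_0(t)\nu_0(g)$ extends from cylinders to all
Borel $g$ with $g/v$ bounded. Finally, $\nu_0(\bbI_Q)>0$, because some $P_0^{t,n}\bbI_Q$
dominates a positive multiple of $\chi_n$, and $\nu_n(\chi_n)>0$ by (iv).
\end{remark}

\section{Proofs of the limit theorems}\label{SecLim}
We now take $\ve<c_2/2$, so that $m_\om(v^2)\leq C$. Put
$\Pi_\om(z)=\ln\la_\om(z)-z\mu_\om(\varphi_\om)$. These functions are analytic and
uniformly bounded on $U$. Differentiating \eqref{Lambda} and using
$m_\om(h_\om^{(z)})=1$, we find $\Pi_\om(0)=\Pi_\om'(0)=0$. Both choices of $\ka_\om$ have
their density in $\cG_\om$. So by Theorem \ref{RPF}(iv), the function
$\ka_\om(e^{z\bar S_n})$ has on $U$ the analytic logarithm
\begin{equation}\label{Cum}
\Lam_n(z)=\sum_{j=0}^{n-1}\Pi_{\sig^j\om}(z)+\gam_n(z)-z\gam_n'(0)
=\sum_{j=0}^{n-1}\Pi_{\sig^j\om}(z)+O(1).
\end{equation}
Since $V_n=\Lam_n''(0)$, Cauchy's estimates give
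\begin{equation}\label{Taylor}
V_n=\sum_{j=0}^{n-1}\Pi_{\sig^j\om}''(0)+O(1),\qquad
\Lam_n(z)=\tfrac12V_nz^2+O(n|z|^3)\quad\text{for }|z|\leq r/2.
\end{equation}

\subsection{The variance}
The first two assertions of Theorem \ref{ThmVar} follow from \eqref{Taylor} and the
ergodic theorem, with $\Sig^2=\int\Pi_\om''(0)\,d\bbP=\cP''(0)$. For the last one we use
Gordin's decomposition \cite{Gor}. Take $\ka_\om=\mu_\om$, write
$\bar\varphi_\om=\varphi_\om-\mu_\om(\varphi_\om)$, and put
\[
w_\om=\frac1{h_\om}\sum_{k\geq1}
P_{\sig^{-k}\om}^k\big(\bar\varphi_{\sig^{-k}\om}h_{\sig^{-k}\om}\big),\qquad
\xi_\om=\bar\varphi_\om+w_\om-w_{\sig\om}\circ F_\om.
\]
By Corollary \ref{Gap}, $|w_\om|\leq Cv$, so $\mu_\om(w_\om^2)\leq C$. By construction
$P_\om(\xi_\om h_\om)=0$. Hence the functions $\xi_{\sig^j\om}\circ F_\om^j$ are
orthogonal in $L^2(\mu_\om)$, and the sum of the first $n$ of them is within $O(1)$ of
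$\bar S_n$ in that space. By the ergodic theorem, $\Sig^2=\mu(\xi^2)$. If $\Sig^2=0$ then
$\xi=0$, so \eqref{Cob} holds and $V_n=O(1)$. Conversely, if \eqref{Cob} holds for some
$w\in L^2(\mu)$, then $\int V_n\,d\bbP\leq4\mu(w^2)$, and Fatou's lemma gives $\Sig^2=0$.
\qed

\subsection{A Berry--Esseen theorem}
Let $\Sig^2>0$ and $\psi_n(t)=\ka_\om(e^{it\bar S_n})$. For $n\geq n_0(\om)$ we have
$V_n\geq n\Sig^2/2$. Choose a constant $t_0\in(0,r/2]$ so that for $z=it$, $|t|\leq t_0$,
the last error term in \eqref{Taylor} is at most $n\Sig^2t^2/8$. From
$|e^\zeta-1|\leq|\zeta|e^{|\zeta|}$ we get
\begin{equation}\label{Gauss}
\big|\psi_n(t)-e^{-V_nt^2/2}\big|\leq Cn|t|^3e^{-n\Sig^2t^2/8}
\qquad\text{for }|t|\leq t_0,\ n\geq n_0(\om).
\end{equation}
Esseen's inequality \cite[XVI.3]{Fel} states that if a centered random variable has
characteristic function $\psi$, then for every $T>0$ its distribution function differs
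from $\cN$ by at most $\frac1\pi\int_{-T}^T|\psi(s)-e^{-s^2/2}|\,|s|^{-1}ds+4/T$. For
$\bar S_n/\sqrt{V_n}$ and $T=t_0\sqrt{V_n}$ this is at most
\[
C\int_\bbR nt^2e^{-n\Sig^2t^2/8}\,dt+\frac4{t_0\sqrt{V_n}}=O(n^{-1/2}).
\]
The values $n<n_0(\om)$ are absorbed in $c_\om$. This proves Theorem \ref{ThmBE}. \qed

\subsection{The local CLT}
If $\Sig^2=0$ then $V_n=O(1)$ for either choice of $\ka_\om$. In that case
$|\psi_n(t)|\geq1-V_nt^2/2\geq\frac12$ for a small fixed $t\neq0$, contradicting
\eqref{Far}. So $\Sig^2>0$. We use \eqref{Gauss} and $V_n/n\to\Sig^2$ near the origin,
and \eqref{Far} away from it, to obtain
\begin{equation}\label{L1}
\int_\bbR\big|\psi_n(t)\bbI_{[-T,T]}(t)-e^{-n\Sig^2t^2/2}\big|\,dt=o(n^{-1/2}).
\end{equation}
Here $T>0$ is arbitrary in the aperiodic case, and $T=\pi/\tau$ in the lattice case.
Recall that
\[
\frac1{2\pi}\int_\bbR e^{-ity}e^{-n\Sig^2t^2/2}\,dt
=\frac{e^{-y^2/(2n\Sig^2)}}{\sqrt{2\pi n}\,\Sig}=:G_n(y).
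\]

In the lattice case, Fourier inversion and \eqref{L1} give
\[
\ka_\om(\bar S_n=x)=\frac\tau{2\pi}\int_{-\pi/\tau}^{\pi/\tau}e^{-itx}\psi_n(t)\,dt
=\tau G_n(x)+o(n^{-1/2})
\]
uniformly in $x\in\tau\bbZ-\ka_\om(S_n)$. Multiply by $g(x-y)$ and sum over $x$. Only a
bounded number of terms are nonzero, and in these $G_n(x)=G_n(y)+O(1/n)$. This proves
Theorem \ref{ThmLLT2}.

In the aperiodic case, suppose first that $g$ is continuous and integrable and that
$\hat g(t)=\int e^{-itx}g(x)\,dx$ has compact support. By \eqref{L1} and the continuity
of $\hat g$,
\[
\ka_\om\big(g(\bar S_n-y)\big)=\frac1{2\pi}\int\hat g(t)e^{-ity}\psi_n(t)\,dt
=\hat g(0)G_n(y)+o(n^{-1/2})
\]
uniformly in $y$, as required. The conclusion passes to any function which can be
squeezed between two functions satisfying it whose integrals are arbitrarily close. By
Selberg's construction (see \cite{Vaa}), the indicator of a bounded interval can be
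squeezed in this way between continuous integrable functions with compactly supported
Fourier transforms. By linearity the conclusion holds for step functions, and a
continuous function with compact support can be squeezed between those. This proves
Theorem \ref{ThmLLT1}. \qed

\subsection{Large and moderate deviations principles}
For each real $t$, \eqref{Taylor} gives
\[
\frac n{a_n^2}\Lam_n\Big(\frac{ta_n}n\Big)
=\frac{V_n}{2n}t^2+O\Big(\frac{|t|^3a_n}n\Big)\longrightarrow\frac{\Sig^2t^2}2.
\]
The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} states that if $s_n\to\infty$ and
$s_n^{-1}\ln\mathbb E\,e^{ts_nW_n}$ converges on $\bbR$ to a finite differentiable
function, then $W_n$ satisfies the large deviations principle with speed $s_n$ and with
the Legendre transform of the limit as rate function. Taking $W_n=\bar S_n/a_n$ and
$s_n=a_n^2/n$ proves Theorem \ref{ThmMD}.

For Theorem \ref{ThmLD}, apply the ergodic theorem to \eqref{Cum} at the rational points
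of $U$. By Vitali's theorem, almost surely $\Lam_n/n\to\cP$ locally uniformly on $U$,
together with all derivatives. On $(-r,r)$ the function $\cP$ is convex and analytic,
with $\cP(0)=\cP'(0)=0$ and $\cP''(0)>0$. So $\cP'$ is strictly increasing, and its range
contains some interval $[-2x_0,2x_0]$. For $x=\cP'(t)$ in this interval,
$I(x)=tx-\cP(t)$. In particular $I$ is continuous there and increases with $|x|$ on each
side of $0$.

If $x\geq0$ then $t\geq0$, and Markov's inequality gives
\[
\ka_\om(\bar S_n\geq nx)\leq e^{\Lam_n(t)-ntx}=e^{-nI(x)+o(n)}.
\]
The symmetric bound holds for $x\leq0$. Applying these at the points of $\bar\Gam$
nearest to $0$ on each side proves the upper bounds.

Under the probability measure $e^{t\bar S_n-\Lam_n(t)}d\ka_\om$, the variable $\bar S_n/n$
has mean $\Lam_n'(t)/n\to x$ and variance $\Lam_n''(t)/n^2\to0$. So for each $\alpha>0$
and all large $n$, Chebyshev's inequality gives
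\[
\ka_\om\big(|\bar S_n/n-x|<\alpha\big)\geq\tfrac12e^{\Lam_n(t)-ntx-n|t|\alpha}
=e^{-nI(x)-n|t|\alpha+o(n)}.
\]
Taking $x\in\Gam^o$ and letting $\alpha\to0$ proves the lower bound for $\Gam$. The same
estimate at points decreasing to $x$ proves it for $\{\bar S_n\geq nx\}$. \qed

\end{document}
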